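\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand\PP{\mathcal P}
\newcommand\GG{\mathcal G}
\newcommand\BB{\mathcal B}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{Independent transversals and almost complete bipartite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the vertices of a graph be partitioned into blocks of size at least $t$. By a theorem of Haxell, maximum degree at most $t/2$ guarantees an independent set meeting every block, and the constant $\frac12$ is optimal. We prove that if the maximum degree is at most $(1-\eps)t$ and there is no such independent transversal, then two blocks contain sets of size $\Omega_\eps(t)$ that are joined with density greater than $1-\eps$. In particular, maximum degree $(1-\eps)t$ suffices when there are $o(t^2)$ edges between any two blocks. This proves a 2007 conjecture of Loh and Sudakov. It also shows that the degree threshold for graphs without $4$-cycles is $(1-o(1))t$, which solves a problem of Groenland, Kaiser, Treffers and Wales.
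\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

All graphs below are finite and simple. Suppose that the vertex set of a graph $G$ is split by a partition $\PP$ into \emph{blocks}. The partition is \emph{$t$-thick} if no block has fewer than $t$ vertices. An \emph{independent transversal} of $\PP$ is a choice of pairwise non-adjacent vertices, one from every block.

Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75} studied how large the maximum degree $\Delta(G)$ may be if every $t$-thick partition is to have an independent transversal. Alon~\cite{A88} obtained a bound linear in $t$ from the Lov\'asz Local Lemma, and the optimal bound is due to Haxell.

\begin{theorem}[\cite{H01}]\label{t:haxell}
If $\Delta(G)\le\frac t2$, then every $t$-thick partition of $V(G)$ has an independent transversal.
\end{theorem}

Szab\'o and Tardos~\cite{ST06} showed that this is tight, by partitioning a disjoint union of copies of $K_{d,d}$ into blocks of size $2d-1$. Aharoni, Holzman, Howard and Spr\"ussel~\cite{AHHS15} proved that for $d\ge3$, every example with $\Delta(G)=d$ and $t=2d-1$ contains such a union. Haxell and Wdowinski~\cite{HW24a} gave a stability version, which applies when $\Delta(G)$ is close to $\frac t2$.

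The constant $\frac12$ can be doubled if the edges at each vertex are spread over many blocks. The \emph{local degree} is the largest number of neighbours that a vertex has in one block other than its own. Loh and Sudakov extended a list colouring result of Reed and Sudakov~\cite{RS02} as follows.

\begin{theorem}[\cite{LS07}, Theorem 1.1]\label{t:local}
For every $\eps>0$ there is $\gamma>0$ such that if $\Delta(G)\le(1-\eps)t$, then every $t$-thick partition of $V(G)$ with local degree at most $\gamma t$ has an independent transversal.
\end{theorem}

They conjectured that it is enough to bound the total number of edges between any two blocks by $\gamma t^2$ (see also~\cite[Section~5.1]{GKTW23}). This assumption is much weaker, since it allows every vertex to be joined to a constant proportion of some block. To our knowledge, no constant larger than $\frac12$ was known to suffice under it.

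Later work concentrated on the \emph{maximum block average degree}, the largest average degree of the vertices of a block. Glock and Sudakov~\cite{GS22} and Kang and Kelly~\cite{KK22} showed that it may replace $\Delta(G)$ in Theorem~\ref{t:local}. With no bound on the local degree, block average degree $\frac t4$ suffices (see Wanless and Wood~\cite{WW22}), and Groenland, Kaiser, Treffers and Wales~\cite{GKTW23} constructed forests showing that $\frac14$ is the right constant. The full trade-off between the two degree conditions was found in~\cite{HW24a}.

The forests of~\cite{GKTW23} have maximum degree $t$. The variants of smaller maximum degree in that paper contain complete bipartite subgraphs of linear order, and its authors asked whether such subgraphs can be avoided. Specifically, they asked whether there are $C_4$-free examples of maximum degree at most $(1-\delta)t$, for a fixed $\delta>0$, with block average degree close to $\frac t4$~\cite[Problem~14]{GKTW23}.

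Our main result says that an almost complete bipartite subgraph of linear order is unavoidable throughout the range between $\frac t2$ and $(1-\eps)t$. Moreover, it can be found between two blocks.

\begin{theorem}\label{t:main}
For every $\eps\in(0,1)$ there is $\beta>0$ with the following property. If $\Delta(G)\le(1-\eps)t$ and a $t$-thick partition of $V(G)$ has no independent transversal, then there are subsets $A$ and $B$ of two distinct blocks such that $|A|,|B|\ge\beta t$ and more than $(1-\eps)|A||B|$ edges join $A$ to $B$.
\end{theorem}

This contains the conjecture of Loh and Sudakov, which we establish first.

\begin{theorem}\label{t:ls}
For every $\eps>0$ there is $\gamma>0$ such that if $\Delta(G)\le(1-\eps)t$, then every $t$-thick partition of $V(G)$ with at most $\gamma t^2$ edges between any two blocks has an independent transversal.
\end{theorem}

If $G$ does not contain a fixed bipartite graph $H$, then any $2t$ vertices span $o(t^2)$ edges by the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}. Trimming the blocks to size $t$, we obtain the following.

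\begin{corollary}\label{c:hfree}
Let $H$ be a bipartite graph, let $\eps>0$, and let $t$ be sufficiently large. If $G$ has no subgraph isomorphic to $H$ and $\Delta(G)\le(1-\eps)t$, then every $t$-thick partition of $V(G)$ has an independent transversal.
\end{corollary}

Hence the answer to~\cite[Problem~14]{GKTW23} is negative, even with no condition on the average degree. The forests of~\cite{GKTW23} show that $(1-\eps)t$ cannot be replaced by $t$ in Theorems~\ref{t:main} and~\ref{t:ls}, nor in Corollary~\ref{c:hfree} if $H$ contains a cycle.

Section~\ref{sec:lll} provides the form of the local lemma that we need. Theorem~\ref{t:ls} is proved in Section~\ref{sec:sparse}, and Theorem~\ref{t:main} in Section~\ref{sec:dense}. Apart from standard inequalities, the only external tool is the weak regularity lemma, which is used in Section~\ref{sec:dense}. Section~\ref{sec:concl} contains remarks and open problems.

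\section{A local lemma for sums}
\label{sec:lll}

Write $V=V(G)$ and $\PP=\{V_i:i\in I\}$. Edges inside a block play no role, so we assume that each block is an independent set. A \emph{measure} is a function $p\colon V\to[0,\infty)$. We write $p(A)=\sum_{v\in A}p(v)$ and call $|p|=p(V)$ the \emph{mass} of $p$. For measures $p$ and $p'$, let
\[
e(p,p')=\sum_{v\in V}p(v)\,p'(N(v))=e(p',p).
\]
A \emph{weighting} is a family $\mu=(\mu_i)_{i\in I}$, where $\mu_i$ is a probability measure supported in $V_i$. Its \emph{degree} is the maximum of $\sum_j\mu_j(N(v))$ over all $v\in\bigcup_i\supp\mu_i$. If $\PP$ is $t$-thick, then the uniform weighting has degree at most $\Delta(G)/t$.

Let $0<|p|\le1$. An \emph{$m$-sample} of $p$ is the random measure obtained by making $m$ independent draws from $p/|p|$ and placing mass $|p|/m$ on each draw. Its expectation is $p$. For independent $m$-samples $\tilde p$ and $\tilde p'$ of $p$ and $p'$, we have
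\begin{equation}\label{eq:var}
\E\,e(\tilde p,\tilde p')=e(p,p')\qquad\text{and}\qquad
\Var e(\tilde p,\tilde p')\le\frac2m\,e(p,p').
\end{equation}
Indeed, $e(\tilde p,\tilde p')$ is a sum of $m^2$ terms with values in $[0,m^{-2}]$, and each term is correlated with at most $2m$ of them.

We will need to bound sums that involve an unbounded number of random choices, with failure probabilities that are merely small constants. The usual local lemma does not apply directly to such events.

Let $(\omega_x)_{x\in X}$ be finitely many independent random \emph{variables}. A \emph{local sum of order $k$} is a finite sum $g=\sum_ag_a$, where each $g_a$ is a bounded non-negative function of $(\omega_x)_{x\in U_a}$ for a specified set $U_a\subseteq X$ of size at most $k$. We say that $g_a$ \emph{uses} these variables. The \emph{load} of $g$ at $x$ is
\[
\ell_x(g)=\sum_{a:\,x\in U_a}\E g_a .
\]
A product of local sums is regarded as a local sum by multiplying out.

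The next lemma is a non-algorithmic variant of the partial resampling theorem of Harris and Srinivasan~\cite{HS19}. We give a short inductive proof in the style of Rosenfeld~\cite{R20} and Wanless and Wood~\cite{WW22}.

\begin{lemma}\label{l:lll}
Let $\GG$ be a finite family of local sums of order $k\ge1$. Suppose that $\E g\le\frac14$ for all $g\in\GG$, and that $\sum_{g\in\GG}\ell_x(g)\le\frac1{8k}$ for all $x\in X$. Then with positive probability, $g<1$ for all $g\in\GG$.
\end{lemma}

\begin{proof}
For $J\subseteq X$, let $g^J$ be the sum of the terms $g_a$ with $U_a\subseteq J$. For $\BB\subseteq\GG$, put
\[
\Phi(J,\BB)=\prod_{g\in\BB}\max\{0,1-g^J\},\qquad Z(J,\BB)=\E\,\Phi(J,\BB).
\]
We prove by induction on $|J|+|\BB|$ that for all $x\in J$ and $g\in\BB$,
\begin{equation}\label{eq:ind}
Z(J-x,\BB)\le2^{1/k}Z(J,\BB)\qquad\text{and}\qquad Z(J,\BB-g)\le2Z(J,\BB).
\end{equation}
Since $Z(\emptyset,\emptyset)=1$, this gives $Z(X,\GG)>0$, as required.

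Suppose that $|J'|+|\BB'|<|J|+|\BB|$, and let $g_a$ be any term. The function $\Phi(J'\setminus U_a,\BB')$ is independent of $g_a$ and is at least $\Phi(J',\BB')$. Applying the induction hypothesis at most $k$ times, we get
\begin{equation}\label{eq:term}
\E[g_a\Phi(J',\BB')]\le\E g_a\cdot Z(J'\setminus U_a,\BB')\le2\,\E g_a\cdot Z(J',\BB').
\end{equation}
As $\Phi(J,\BB)\ge(1-g)\Phi(J,\BB-g)$, it follows that $Z(J,\BB)\ge(1-2\E g)Z(J,\BB-g)$. This gives the second inequality in~\eqref{eq:ind}.

For the first, change the factors of $\Phi$ one at a time to see that
\[
\Phi(J-x,\BB)-\Phi(J,\BB)\le\sum_{g\in\BB}(g^J-g^{J-x})\,\Phi(J-x,\BB-g).
\]
By~\eqref{eq:term} and the induction hypothesis, the right-hand side has expectation at most $4\sum_g\ell_x(g)Z(J-x,\BB)\le\frac1{2k}Z(J-x,\BB)$. Finally, $1-\frac1{2k}\ge2^{-1/k}$.
\end{proof}

We apply Lemma~\ref{l:lll} to high powers of sums of small terms. Call a local sum $Y=\sum_aY_a$ \emph{$\theta$-fine} if there are sets of indices $D(a)$ such that $\sum_{b\in D(a)}Y_b\le\theta$ always holds, and $Y_b$ is independent of $(Y_{a_1},\dots,Y_{a_m})$ whenever $b\notin D(a_1)\cup\dots\cup D(a_m)$.

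\begin{lemma}\label{l:moment}
If $Y$ is $\theta$-fine and $y\ge\E Y+k\theta$, then $\E Y^k\le y^k$ and $\ell_x(Y^k)\le ky^{k-1}\ell_x(Y)$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $m<k$. Splitting the terms of $Y$ according to whether their index lies in $D(a_1)\cup\dots\cup D(a_m)$ gives
$\E[Y_{a_1}\cdots Y_{a_m}Y]\le y\,\E[Y_{a_1}\cdots Y_{a_m}]$.
Hence $\E[Y_aY^{k-1}]\le y^{k-1}\E Y_a$ for every $a$. Both claims follow, since a term of $Y^k$ uses $\omega_x$ only if one of its $k$ factors does.
\end{proof}

The following consequence lets us replace measures by random ones while keeping almost all degrees close to their expectations.

\begin{lemma}\label{l:round}
For all $\xi\in(0,1)$ and $C\ge1$ there is $\eta\in(0,1)$ with the following property. Let $(\rho_a)$ and $(\nu_b)$ be finite families of random measures supported in a set $S\subseteq V$, each using at most one variable. Let $\rho=\sum_a\rho_a$, and let $\rho^b$ be the sum of those $\rho_a$ that do not share a variable with $\nu_b$. Let $\GG$ be a finite family of bounded non-negative functions, each using one or two variables. Assume that:
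\begin{enumerate}
\item[(i)] $|\rho_a|\le\eta$ and $|\nu_b|\le1$ always hold, and the $\rho_a$ can be split into two classes, each consisting of mutually independent measures;
\item[(ii)] $\E\rho(N(v))\le1$ for all $v\in S$;
\item[(iii)] each variable $\omega_x$ is used by at most $C$ of the $\nu_b$, and the sum of $e(\E\rho_a,\E\nu_b)$ over all $b$ and all $\rho_a$ using $\omega_x$ is at most $C$;
\item[(iv)] the members of $\GG$ that use any given variable have total expectation at most~$\eta$.
\end{enumerate}
Then with positive probability, $g<1$ for all $g\in\GG$, and for all $b$,
\[
\nu_b\bigl(\{v:\rho^b(N(v))>\E\rho(N(v))+\xi\}\bigr)\le\xi .
\]
\end{lemma}

\begin{proof}
Let $\lambda=1-\xi/6$. Choose $k$ such that $8C\xi^{-2}k\lambda^{k-1}\le\frac1{16(k+1)}$, and set $\eta=\frac{\xi}{16(k+1)}$.

For $v\in S$ and $s\in\{1,2\}$, let $Y_{b,v,s}$ be the sum of $\rho_a(N(v))$ over those $\rho_a$ in class $s$ that do not share a variable with $\nu_b$. This sum is $\eta$-fine, and its terms are jointly independent of $\nu_b$. Put $\tau_{b,v,s}=\E Y_{b,v,s}+\xi/2$. Then $\xi/2\le\tau_{b,v,s}\le3/2$, and so $\E Y_{b,v,s}+k\eta\le\tau_{b,v,s}-\xi/4\le\lambda\tau_{b,v,s}$. Define local sums of order $k+1$ by
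\[
g_{b,s}=\frac2\xi\sum_{v\in S}\nu_b(v)\left(\frac{Y_{b,v,s}}{\tau_{b,v,s}}\right)^k .
\]
By Lemma~\ref{l:moment}, $\E g_{b,s}\le2\lambda^k/\xi\le\frac14$. The same bound $2\lambda^k/\xi$ holds for the load of $g_{b,s}$ at the variable of $\nu_b$. At any other variable $\omega_x$, its load is at most
$4\xi^{-2}k\lambda^{k-1}\sum_ae(\E\rho_a,\E\nu_b)$,
where the sum is over the $\rho_a$ of class $s$ that use $\omega_x$. By (iii), the total load of the $g_{b,s}$ at any variable is at most $8C\xi^{-2}k\lambda^{k-1}$.

Together with (iv), this shows that Lemma~\ref{l:lll} applies to $\GG\cup\{g_{b,s}\}$. If $g_{b,s}<1$, then the vertices $v$ with $Y_{b,v,s}\ge\tau_{b,v,s}$ have $\nu_b$-measure less than $\xi/2$. Combining the two classes completes the proof.
\end{proof}

\section{Graphs without dense pairs of blocks}
\label{sec:sparse}

In this section we prove a weighted form of Theorem~\ref{t:ls}. The uniform weighting gives the original statement.

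\begin{theorem}\label{t:weighted}
For every $\eps\in(0,1)$ there is $\gamma>0$ such that if $\PP$ has a weighting $\mu$ of degree at most $1-\eps$ with $e(\mu_i,\mu_j)\le\gamma$ for all $i,j$, then $\PP$ has an independent transversal.
\end{theorem}

We select the vertices of the transversal in a bounded number of rounds. The difficulty, absent from Theorem~\ref{t:local}, is that just two selected vertices may dominate a whole block. To prevent this, each block commits in advance to a small random subset of itself, such that every vertex that could be selected in these rounds sees either all of this subset or almost none of it. Vertices of the first kind form the \emph{core}, and they may not be selected while the block is waiting for its own vertex.

A block can then obstruct a vertex $v$ through its core while it waits, and through its selected vertex afterwards. Either way, the probability of this is controlled by the proportion of the block that is adjacent to $v$. A union bound therefore shows that $v$ remains usable with probability of order $\eps$.

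\subsection{The construction}

Fix the constants
\[
\kappa=\frac\eps8,\qquad\delta=\frac{\kappa^2}2,\qquad\sigma_r=(1-\delta)^{r-1},
\]
and an integer $R$ with $\sigma_{R+1}\le\kappa^2/8$. Let $\xi=\frac\eps{12R}$, let $\eta$ be given by Lemma~\ref{l:round} for $\xi$ and $C=R+2$, and let $n=\lceil1/\eta\rceil$.

Each block has $n$ formal \emph{copies}, which we denote by $P$, $Q$ and so on. A \emph{layer} $q$ assigns to each copy $P$ of each block $V_i$ a measure $q_P$ of mass at most $1$ supported in $V_i$. The support of $q$ is the union of the supports of these measures, and the degree of a vertex $v$ into $q$ is
\[
d_q(v)=\frac1n\sum_Pq_P(N(v)).
\]
Given layers $q^1,\dots,q^{R+1}$, we write $d_r=d_{q^r}$. Let $S_r$ be the support of $q^r$, let $S_{<r}=\bigcup_{s<r}S_s$, and let $S$ be the union of all the $S_r$. The \emph{core} $K_P$ of a copy $P$ is the set of vertices of $S$ that are adjacent to every vertex of $\supp q^{R+1}_P$.

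\begin{lemma}\label{l:layers}
For all integers $L_1,\dots,L_{R+1}\ge200n^2$ there is $\gamma>0$ with the following property. If $\mu$ is as in Theorem~\ref{t:weighted}, then there are layers $q^1,\dots,q^{R+1}$ consisting of probability measures such that for all copies $P,Q$ and all $r\le R+1$:
\begin{enumerate}
\item[(P1)] $d_r(v)\le1-\eps/2$ for all $v\in S$;
\item[(P2)] $q^r_P(N(z))\le1/L_r$ for all $z\in S_{<r}\setminus K_P$;
\item[(P3)] $e(q^r_P,q^r_Q)\le1/L_r$;
\item[(P4)] if $r\le R$, then $q^r_P(K_Q)\le1/L_r$;
\item[(P5)] if $r\le R$, then each non-zero value of $q^r_P$ is at least $1/(2L_r^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
M_r=2n\sum_{s<r}L_s^3,\qquad
\theta_r=\frac{\eta}{6M_{r+1}L_{r+1}^6},\qquad
\Lambda_1=1,\qquad
\Lambda_{r+1}=\frac{\Lambda_r}{\xi\,\theta_r^{M_{r+1}}}.
\]
These numbers do not depend on $\gamma$, and we take $\gamma$ sufficiently small in terms of all of them.

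We maintain a layer $p$, called the \emph{reservoir}. Initially $p_P=\mu_i$ for each copy $P$ of $V_i$. For $r=1,\dots,R$ we perform a sampling step, which creates $q^r$, followed by a splitting step, which replaces the reservoir. Existing layers are otherwise changed only by deleting vertices, that is, by setting their measure to zero. After $h$ of these $2R$ steps, the following will hold for the current layers, including the reservoir.
\begin{itemize}
\item[($*$)] Every measure has mass at least $1-2h\xi$. Every vertex in the support of a layer has degree at most $1-\eps+h\xi$ into every layer.
\end{itemize}
In particular, masses are at least $\frac12$ and degrees are at most $1$. Just before $q^r$ is created, we will also have $p_P\le\Lambda_r\mu_i$ for each copy $P$ of $V_i$.

\smallskip\noindent\emph{The common part of the steps.}
In each step we define independent random measures $\tilde p_P$ with $\E\tilde p_P\le p_P$ and $|p_P|-\xi\le|\tilde p_P|\le|p_P|$. We apply Lemma~\ref{l:round} with the $\tilde p_P$ as variables and with $\rho_P=\tilde p_P/n$. The $\nu_b$ are the $\tilde p_P$ and all the measures of the current layers. Conditions (i) and (ii) are clear. Condition (iii) holds because each of the at most $R+2$ layers $q$ involved satisfies
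\[
\sum_Qe(\E\rho_P,\E q_Q)\le\sum_up_P(u)\,\E d_q(u)\le1 .
\]
Since blocks are independent sets, $\rho^b(N(v))=d_{\tilde p}(v)$ for $v\in\supp\nu_b$. Fix an outcome given by the lemma. Then delete, from all layers including $\tilde p$, the vertices $v$ with $d_{\tilde p}(v)>d_p(v)+\xi$. Each measure loses mass at most $\xi$, so $(*)$ is preserved.

\smallskip\noindent\emph{The $r$th sampling step.}
Let $\tilde p_P$ be an $L_r^3$-sample of $p_P$. After the deletions, $\tilde p$ becomes the layer $q^r$. It satisfies (P5). By (P5) for the earlier layers and $(*)$, a vertex in the support of the reservoir has at most $M_r$ neighbours in $S_{<r}$.

Call a vertex $v$ \emph{heavy} for $V_j$ if $\mu_j(N(v))\ge\gamma^{1/3}$. In this step, the family $\GG$ in Lemma~\ref{l:round} consists of the following functions:
\begin{enumerate}
\item[(a)] for each pair of distinct copies, $16L_r^2\,e(\tilde p_P,\tilde p_Q)^2$;
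\item[(b)] for each $P$, the indicator that two of its draws are heavy for the same block;
\item[(c)] for each $P$, the indicator that two of its draws have a common neighbour $z\in S_{<r}$ which is not adjacent to all of $\supp p_P$.
\end{enumerate}
We check that each type contributes at most $\eta/3$ to condition (iv) at a copy $P$ of $V_i$.

For (a), we have $e(p_P,p_Q)\le\Lambda_r^2\gamma$ and $\sum_Qe(p_P,p_Q)\le n$. By~\eqref{eq:var}, the contribution is at most $16L_r^2n(\Lambda_r^2\gamma+2L_r^{-3})\le\eta/3$.

For (b), a draw is heavy for at most $\gamma^{-1/3}$ blocks. By Markov's inequality, the vertices that are heavy for a given block have $\mu_i$-measure at most $\gamma^{2/3}$. So the contribution is at most $2\Lambda_rL_r^6\gamma^{1/3}\le\eta/3$.

For (c), we may assume $r\ge2$. The preceding splitting step ensures that $p_P(N(z))\le\theta_{r-1}$ for each relevant $z$; see $(**)$ below. So the contribution is at most $2L_r^6M_r\theta_{r-1}=\eta/3$.

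\smallskip\noindent\emph{The $r$th splitting step.}
We use the extraction of a spread subfamily from the proof of the sunflower bound~\cite{ALWZ21}, iterated as in~\cite{KZ24}. Fix $P$ and start with $A=\supp p_P$. While $p_P(A)>\xi$, choose an inclusion-maximal set $K\subseteq S_{<r+1}$ such that the \emph{cell}
\[
A_K=\{u\in A:K\subseteq N(u)\}
\]
satisfies $p_P(A_K)\ge\theta_r^{|K|}p_P(A)$, and remove this cell from $A$. Such a set $K$ exists because the empty set satisfies the inequality. The cell is non-empty, so $|K|\le M_{r+1}$, and hence $p_P(A_K)\ge\xi\theta_r^{M_{r+1}}$. By maximality, $p_P(A_K\cap N(z))<\theta_r\,p_P(A_K)$ for every $z\in S_{<r+1}\setminus K$.

Let $c\ge|p_P|-\xi$ be the total measure of the cells. Choose a cell with probability proportional to its measure, and let $\tilde p_P$ be the restriction of $p_P$ to it, rescaled to mass $c$. Then $\E\tilde p_P\le p_P$ and $\tilde p_P\le\Lambda_{r+1}\mu_i$. We take $\GG=\emptyset$, and after the deletions $\tilde p$ becomes the new reservoir. It has the following property.
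\begin{itemize}
\item[($**$)] Each $z\in S_{<r+1}$ is adjacent to all of $\supp p_P$ or satisfies $p_P(N(z))\le\theta_r$.
\end{itemize}

\smallskip\noindent\emph{The final layers.}
Let $q^{R+1}$ be the final reservoir, and rescale all measures to mass $1$. This multiplies each by at most $(1-\eps/3)^{-1}\le2$, and it preserves (P5). Property (P1) follows from $(*)$, since $1-\frac56\eps\le(1-\frac\eps2)(1-\frac\eps3)$.

Property (P2) for $r=R+1$ follows from $(**)$. Let $r\le R$. The support of $p_P$ only shrinks during the construction, so a vertex $z\in S_{<r}\setminus K_P$ was not adjacent to all of $\supp p_P$ in the $r$th sampling step. By (c), it is adjacent to at most one draw, so $q_P^r(N(z))\le2L_r^{-3}\le1/L_r$.

Property (P3) follows from (a) if $r\le R$, and from $4\Lambda_{R+1}^2\gamma\le1/L_{R+1}$ if $r=R+1$. Finally, if $Q$ is a copy of $V_j$ and $v\in K_Q$, then $\mu_j(N(v))\ge1/(2\Lambda_{R+1})\ge\gamma^{1/3}$. By (b), $K_Q$ contains at most one of the draws defining $q^r_P$, which gives (P4).
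\end{proof}

We keep the notation $M_r=2n\sum_{s<r}L_s^3$. By (P1) and (P5), the set $S_{<r}$ has at most $M_r$ vertices in any block, in the neighbourhood of any vertex of $S$, and hence in any core. Also, a vertex $v\in S$ lies in at most $nd_{R+1}(v)\le n$ cores.

Define a graph $\Gamma_r$ on the blocks by joining $V_i$ and $V_j$ whenever some vertex of $V_i\cap S_{<r}$ has a neighbour in $V_j\cap S_{<r}$ or lies in the core of a copy of $V_j$. The maximum degree of $\Gamma_r$ is at most $M_r^2+2nM_r$. So a ball of radius $2R$ in $\Gamma_r$ contains at most
\[
T_r=(M_r^2+2nM_r+1)^{2R}
\]
blocks. Note that $T_r$ depends only on $\eps$ and $L_1,\dots,L_{r-1}$. We may therefore choose $L_1,\dots,L_R\ge200n^2$ one after another so that
\begin{equation}\label{eq:L}
\frac{T_r(M_r+2n)}{L_r}\le\frac\kappa2\qquad(1\le r\le R).
\end{equation}
Write $T=T_{R+1}$. Next choose an integer $k$, and then $L_{R+1}\ge200n^2$, so that
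\begin{equation}\label{eq:k}
\frac{8nTk}{\kappa^2}\left(1-\frac\kappa2\right)^{k-1}\le\frac1{8kT}
\qquad\text{and}\qquad
\frac{kT}{L_{R+1}}\le\frac{\kappa^2}{16}.
\end{equation}
Lemma~\ref{l:layers} now provides $\gamma$, which depends only on $\eps$, and the layers $q^1,\dots,q^{R+1}$.

\subsection{The random process}

Each block $V_i$ has a variable $\omega_i$, and these variables are independent. The variable $\omega_i$ first chooses a copy $P$ of $V_i$ uniformly at random. For each $r\le R$, it then provides a vertex with distribution $q^r_P$, a coin with success probability $\kappa$, and a uniform number in $[0,1]$, all independent given $P$.

We \emph{select} vertices in rounds $1,\dots,R$. For $r\le R+1$, a copy of $V_i$ is \emph{active at time $r$} if it is the chosen copy and no vertex of $V_i$ was selected before round $r$. In round $r$, each active copy whose $r$th coin succeeds \emph{proposes} its $r$th vertex. We say that the block $V_j$ \emph{obstructs} a vertex $v\in S_r$ in round $r$ if at least one of the following holds:
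\begin{enumerate}
\item[(O1)] a neighbour of $v$ in $V_j$ was selected in an earlier round;
\item[(O2)] $v$ lies in the core of a copy of $V_j$ that is active at time $r$;
\item[(O3)] a neighbour of $v$ in $V_j$ is proposed in round $r$.
\end{enumerate}
If $P$ proposes $v$ and no block obstructs $v$, then $P$ selects $v$ provided that its $r$th uniform number is less than $a^r_P(v)$. The constants $a^r_P(v)\in[0,1]$ will be specified below.

The selected vertices form an independent set with at most one vertex in each block. We need two further observations. First, by (O2),
\begin{equation}\label{eq:core}
\text{if $P$ is active at time $r$, no vertex of $K_P$ was selected before round $r$.}
\end{equation}
Second, in a round $s<r$, only neighbours of $V_i$ in $\Gamma_r$ can obstruct a vertex of $V_i\cap S_s$. By induction on the rounds, everything that happens to $V_i$ before round $r$ is determined by the variables within distance $r-1$ of $V_i$ in $\Gamma_r$.

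We calibrate the constants $a^r_P(v)$ against the exact probability that a proposal is unobstructed, averaged over the whole past. A similar device is used in online contention resolution~\cite{EFGT22}.

\begin{lemma}\label{l:process}
The constants $a^r_P(v)$ can be chosen so that for every copy $P$ and every vertex $v$,
\begin{align}
\Prob(P\text{ is active at time }r)&=\frac{\sigma_r}n&&(1\le r\le R+1),\label{eq:active}\\
\Prob(P\text{ selects $v$ in round }r)&\le(1+\kappa)\frac{\delta\sigma_r}n\,q^r_P(v)&&(1\le r\le R).\label{eq:select}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:active} is clear for $r=1$. Suppose that the constants for the rounds before $r$ have been chosen, that~\eqref{eq:select} holds for those rounds, and that~\eqref{eq:active} holds at time $r$.

Let $v\in S_r$. We apply a union bound to (O1)--(O3), using (P1) and the identity $\sum_{s<r}\delta\sigma_s=1-\sigma_r$. The probability that some block obstructs $v$ in round $r$ is at most
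\begin{equation}\label{eq:union}
(1+\kappa)\sum_{s<r}\delta\sigma_sd_s(v)+\sigma_rd_{R+1}(v)+\kappa\sigma_rd_r(v)
\le(1+\kappa)(1-4\kappa)+\kappa\le1-2\kappa .
\end{equation}

Fix a copy $P$ of $V_i$. Call a block \emph{near} if its distance from $V_i$ in $\Gamma_r$ is at most $2R$, and \emph{far} otherwise. Call a vertex $v\in\supp q^r_P$ \emph{typical} if
\begin{itemize}
\item no neighbour of $v$ in $S_{<r}\setminus K_P$ lies in a near block,
\item $v$ is not in the core of any copy of a near block, and
\item $\sum_Qq^r_Q(N(v))\le1$, where $Q$ runs over the copies of near blocks.
\end{itemize}
By (P2), the first condition fails on a set of $q^r_P$-measure at most $T_rM_r/L_r$. By (P4), the second fails on a set of measure at most $T_rn/L_r$. By (P3) and Markov's inequality, so does the third. Thus by~\eqref{eq:L}, the typical vertices have measure $\tau\ge1-\kappa/2\ge1/(1+\kappa)$.

Let $v$ be typical, and let $\mathcal E$ be the event that $P$ proposes $v$ in round $r$. Then $\Prob(\mathcal E)=\kappa\sigma_rq^r_P(v)/n$. The event $\mathcal E$ is determined by the variables within distance $r-1$ of $V_i$ in $\Gamma_r$. The event that $V_j$ obstructs $v$ is determined by those within distance $r-1$ of $V_j$. Hence $\mathcal E$ is independent of the event that some far block obstructs $v$, and the latter has probability at most $1-2\kappa$ by~\eqref{eq:union}.

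Given $\mathcal E$, no near block obstructs $v$ through (O1) or (O2), by~\eqref{eq:core} and the first two conditions above. The $r$th vertices and coins of the other blocks have not been used before round $r$. So by the third condition, the conditional probability that a near block obstructs $v$ through (O3) is at most $\kappa$. Altogether,
\[
\pi(v):=\Prob(\text{no block obstructs }v\mid\mathcal E)\ge\kappa .
\]
This number does not depend on the constants for round $r$.

Set $a^r_P(v)=\kappa/(2\tau\pi(v))\le1$ for typical $v$, and $a^r_P(v)=0$ otherwise. Then $P$ selects a typical vertex $v$ in round $r$ with probability exactly $\delta\sigma_rq^r_P(v)/(\tau n)$, which gives~\eqref{eq:select}. These probabilities add up to $\delta\sigma_r/n$, which gives~\eqref{eq:active} at time $r+1$.
\end{proof}

\subsection{Analysis}

It remains to find an outcome of the process that can be completed to an independent transversal.

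\begin{proof}[Proof of Theorem~\ref{t:weighted}]
Run the process with the constants from Lemma~\ref{l:process}. Write $q=q^{R+1}$, and call a copy \emph{unfinished} if it is active at time $R+1$. For a copy $P$ and $j\in I$, define
\begin{align*}
Y_{P,j}&=\begin{cases}q_P(N(z))&\text{if a vertex }z\in V_j\setminus K_P\text{ is selected},\\0&\text{otherwise},\end{cases}\\
Y'_{P,j}&=\begin{cases}e(q_P,q_Q)&\text{if a copy $Q$ of $V_j$ is unfinished},\\0&\text{otherwise}.\end{cases}
\end{align*}
Let $Y_P=\sum_jY_{P,j}$ and $Y'_P=\sum_jY'_{P,j}$. By Lemma~\ref{l:process} and (P1),
\[
\E Y_P\le(1+\kappa)(1-4\kappa)\le1-3\kappa
\qquad\text{and}\qquad
\E Y'_P\le\sigma_{R+1}\le\frac{\kappa^2}8 .
\]

By (P2) and (P3), all the terms are at most $1/L_{R+1}$. The terms with index $j$ use only the variables within distance $R$ of $V_j$ in $\Gamma_{R+1}$. Taking $D(j)$ to be the ball of radius $2R$ around $V_j$, we see that $Y_P$ and $Y'_P$ are $(T/L_{R+1})$-fine local sums of order $T$. Moreover, (P1) gives $\sum_PY_{P,j}\le n$ and $\sum_PY'_{P,j}\le n$ for every $j$. Hence each of the families $(Y_P)$ and $(Y'_P)$ has total load at most $nT$ at every variable.

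Consider the local sums
\[
\left(\frac{Y_P}{1-2\kappa}\right)^k\qquad\text{and}\qquad\left(\frac{4Y'_P}{\kappa^2}\right)^k,
\]
which have order $kT$. By the second inequality in~\eqref{eq:k}, Lemma~\ref{l:moment} applies with $y=(1-\frac\kappa2)(1-2\kappa)$ and $y=(1-\frac\kappa2)\frac{\kappa^2}4$, respectively. So each of these sums has expectation at most $(1-\frac\kappa2)^k$, and their total load at any variable is at most $8\kappa^{-2}nTk(1-\frac\kappa2)^{k-1}$. By the first inequality in~\eqref{eq:k} and Lemma~\ref{l:lll}, there is an outcome in which
\[
Y_P<1-2\kappa\qquad\text{and}\qquad Y'_P<\frac{\kappa^2}4\qquad\text{for every }P.
\]

Fix this outcome. Each block without a selected vertex has exactly one unfinished copy $P$. By~\eqref{eq:core}, the vertices with no selected neighbour have $q_P$-measure at least $1-Y_P>2\kappa$. Independently for each unfinished $P$, draw a vertex from $q_P$ conditioned on this set. The vertices drawn for $P$ and $Q$ are adjacent with probability at most $e(q_P,q_Q)/(4\kappa^2)$. The indicators of these events therefore have total load at most $Y'_P/(4\kappa^2)<\frac1{16}$ at $P$. By Lemma~\ref{l:lll} with order $2$, there is an outcome in which no two drawn vertices are adjacent. These vertices and the selected ones form an independent transversal.
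\end{proof}

\section{Extension to dense pairs}
\label{sec:dense}

We now deduce Theorem~\ref{t:main} from Theorem~\ref{t:weighted}. Each block lies in only a bounded number of dense pairs. We remove these pairs one matching at a time, by passing to random samples of the blocks with no edges between matched samples.

Fix $\eps\in(0,1)$. For a weighting $\mu$ and a function $f\colon V_i\times V_j\to[-1,1]$, let
\[
\square_\mu(f)=\E\,f(u,v)f(u,v')f(u',v)f(u',v')=\E_{u,u'}\bigl(\E_vf(u,v)f(u',v)\bigr)^2,
\]
where $u,u'\sim\mu_i$ and $v,v'\sim\mu_j$ are independent. We use three standard facts.
\begin{enumerate}
\item[(B1)] $|\E f(u,v)\phi(u)\psi(v)|^4\le\square_\mu(f)$ whenever $|\phi|,|\psi|\le1$.
\item[(B2)] $\square_\mu(f)\le4\max_{A,B}|\E f(u,v)1_A(u)1_B(v)|$.
\item[(B3)] $\square_\mu(f\cdot1_{A\times B})\le\square_\mu(f)$ for all $A\subseteq V_i$ and $B\subseteq V_j$.
\end{enumerate}
The first follows from two applications of the Cauchy--Schwarz inequality. For the second, fix $u'$ and $v'$, and split the functions of $u$ and of $v$ into positive and negative parts. The third follows from the expression as a mean of squares, applied to each side in turn.

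Let $W(u,v)=1$ if $u$ and $v$ are non-adjacent, and $W(u,v)=0$ otherwise. We call a pair $ij$ of distinct indices \emph{$\alpha$-porous} under $\mu$ if there is a function $w_{ij}\colon V_i\times V_j\to[\eps,1]$ with $\square_\mu(W-w_{ij})\le\alpha$.

\begin{lemma}\label{l:porous}
For every $\alpha>0$ there is $\beta>0$ with the following property. Suppose that any sets $A\subseteq V_i$ and $B\subseteq V_j$ with $|A|\ge\beta|V_i|$ and $|B|\ge\beta|V_j|$ are joined by at most $(1-\eps)|A||B|$ edges. Then $ij$ is $\alpha$-porous under the uniform weighting.
\end{lemma}

\begin{proof}
The weak regularity lemma of Frieze and Kannan~\cite{FK99} gives partitions of $V_i$ and $V_j$ into at most $s=s(\alpha)$ classes each, with the following property. If $\overline W$ is obtained by averaging $W$ over each product of two classes, then $|\E(W-\overline W)1_{A\times B}|\le\alpha/8$ for all $A$ and $B$.

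Let $\beta=\alpha/(16s)$ and $w_{ij}=\max\{\overline W,\eps\}$. By assumption, $w_{ij}=\overline W$ on every product of two classes of measure at least $\beta$. The remaining products have total measure at most $2s\beta=\alpha/8$. Now apply (B2).
\end{proof}

\begin{lemma}\label{l:coupling}
For every integer $m\ge1$ and every $\zeta>0$ there is $\alpha>0$ with the following property. If $ij$ is $\alpha$-porous under $\mu$, then there is a coupling of $(u_1,\dots,u_m)\sim\mu_i^m$ and $(v_1,\dots,v_m)\sim\mu_j^m$ under which, with probability at least $1-\zeta$, no $u_a$ is adjacent to any $v_b$.
\end{lemma}

\begin{proof}
Call a pair of $m$-tuples \emph{good} if there is no edge between them. Among all measures on good pairs whose marginals are bounded pointwise by $\mu_i^m$ and $\mu_j^m$, take one of maximum mass. Any such measure extends to a coupling, so we are done if its mass is at least $1-\zeta$.

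Suppose not. Let $\mathcal A$ and $\BB$ be the sets of tuples at which the respective marginal bound is strict. Then $\mu_i^m(\mathcal A)>\zeta$ and $\mu_j^m(\BB)>\zeta$. By maximality, $\mathcal A\times\BB$ contains no good pair. Hence, for independent tuples,
\[
\E\Bigl[1_{\mathcal A}(u_1,\dots,u_m)\,1_{\BB}(v_1,\dots,v_m)\prod_{a,b}W(u_a,v_b)\Bigr]=0 .
\]
Replace the factors $W(u_a,v_b)$ by $w_{ij}(u_a,v_b)$ one at a time. If all coordinates except $u_a$ and $v_b$ are fixed, then every other factor depends on at most one of these two. So by (B1), each replacement changes the expectation by at most $\alpha^{1/4}$. The final expectation is at least $\zeta^2\eps^{m^2}$. This is a contradiction if $m^2\alpha^{1/4}<\zeta^2\eps^{m^2}$.
\end{proof}

\begin{lemma}\label{l:matching}
For all $\xi\in(0,\frac1{10}]$, $h\ge1$ and $\alpha'>0$ there is $\alpha>0$ with the following property. Let $\mu$ be a weighting of degree at most $d\le1$. Let $F$ be a graph on $I$ of maximum degree at most $h$ whose edges are $\alpha$-porous under $\mu$, and let $M$ be a matching in $F$. Then there is a weighting $\mu'$ with $\supp\mu'_i\subseteq\supp\mu_i$ for all $i$ such that:
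\begin{itemize}
\item $\mu'$ has degree at most $d+4\xi$;
\item $e(\mu'_i,\mu'_j)\le e(\mu_i,\mu_j)+4\xi$ for all $i,j$, and $e(\mu'_i,\mu'_j)=0$ for $ij\in M$;
\item the edges of $F-M$ are $\alpha'$-porous under $\mu'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta$ be given by Lemma~\ref{l:round} for $\xi$ and $C=2$. Choose $m\ge1/\eta$, and then $\alpha$, so that Lemma~\ref{l:coupling} holds with $\zeta=\eta/3$ and
\begin{equation}\label{eq:m}
\frac4{m\xi^2}\le\frac\eta3,\qquad\frac{32h}{\alpha'}\left(\alpha+\frac2m\right)\le\frac\eta3 .
\end{equation}
Let $\nu_i$ be an $m$-sample of $\mu_i$. For $ij\in M$, the draws for $\nu_i$ and $\nu_j$ are coupled as in Lemma~\ref{l:coupling} and together form one variable. The draws for an unmatched block form a variable of their own.

The $\rho_a$ are the individual draws, each with mass $1/m$, so that $\rho=\sum_j\nu_j$. The first class consists of the draws from one fixed end of each edge of $M$, and the second class consists of all other draws. Within each class the draws are mutually independent, so conditions (i)--(iii) of Lemma~\ref{l:round} hold. Let $\GG$ consist of the following functions:
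\begin{enumerate}
\item[(a)] for $ij\in M$, the indicator that $e(\nu_i,\nu_j)>0$;
\item[(b)] for each pair $ij\notin M$, the function $\xi^{-2}(e(\nu_i,\nu_j)-e(\mu_i,\mu_j))^2$;
\item[(c)] for each edge $ij$ of $F-M$, the function $16\,\square_\nu(W-w_{ij})/\alpha'$.
\end{enumerate}
At any variable, type (a) contributes at most $\eta/3$ to condition (iv). Since $\sum_je(\mu_i,\mu_j)\le1$, type (b) contributes at most $4/(m\xi^2)$ by~\eqref{eq:var}. For type (c), note that $\square_\nu(W-w_{ij})$ is an average over quadruples of draws, and that a proportion of at most $2/m$ of the quadruples repeat a draw. Its expectation is therefore at most $\alpha+2/m$. So (iv) follows from~\eqref{eq:m}.

Fix an outcome given by Lemma~\ref{l:round}. There are no edges between matched samples, so $\rho^i(N(v))=\rho(N(v))$ for $v\in\supp\nu_i$. Hence the vertices $v$ with $\sum_j\nu_j(N(v))\le d+\xi$ have $\nu_i$-measure at least $1-\xi$. Let $\mu'_i$ be $\nu_i$ conditioned on this set. Then $\mu'$ has degree at most $(d+\xi)/(1-\xi)\le d+4\xi$, and
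\[
e(\mu'_i,\mu'_j)\le\frac{e(\mu_i,\mu_j)+\xi}{(1-\xi)^2}\le e(\mu_i,\mu_j)+4\xi .
\]
Finally, (B3) gives $\square_{\mu'}(W-w_{ij})\le(1-\xi)^{-4}\,\square_\nu(W-w_{ij})\le\alpha'$ for each edge $ij$ of $F-M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\gamma\le1$ be given by Theorem~\ref{t:weighted} for $\eps/2$. Put $h=\lceil4/\gamma\rceil$ and $\xi=\min\{\eps,\gamma\}/(8h)$. Let $\alpha_h=1$, and for $s=h,\dots,1$ let $\alpha_{s-1}$ be given by Lemma~\ref{l:matching} for $\xi$, $h$ and $\alpha'=\alpha_s$. Let $\beta$ be given by Lemma~\ref{l:porous} for $\alpha_0$.

Suppose that $\Delta(G)\le(1-\eps)t$, that $\PP$ is $t$-thick, and that there are no sets $A$ and $B$ as in the theorem. The uniform weighting $\mu$ has degree at most $1-\eps$, and every pair is $\alpha_0$-porous under it. Let $F$ be the graph of all pairs $ij$ with $e(\mu_i,\mu_j)>\gamma/2$. Its maximum degree is at most $2/\gamma$, so its edges can be split greedily into $h$ matchings.

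Apply Lemma~\ref{l:matching} to these matchings in turn, removing each from $F$ once it has been treated. The supports only shrink, so a treated pair never regains an edge. The final weighting $\mu'$ has degree at most $1-\eps+4h\xi\le1-\eps/2$, and $e(\mu'_i,\mu'_j)\le\gamma/2+4h\xi\le\gamma$ for all $i,j$. By Theorem~\ref{t:weighted}, $\PP$ has an independent transversal.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We end with one further consequence and three questions that our method leaves open.

\subsection{Block average degree}
A problem of Kang and Kelly~\cite{KK22}, in the form recorded in~\cite[Problem~11]{GKTW23}, asks for a version of Theorem~\ref{t:ls} with the maximum block average degree in place of $\Delta(G)$. In this form the answer is negative. The forests of~\cite{GKTW23} have blocks of size $t$, at most $t$ edges between any two blocks, block average degree at most $(\frac14+o(1))t$, and no independent transversal.

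Combining these forests with Theorem~\ref{t:ls} and the bound $\frac t4$ from~\cite{WW22} gives the complete picture for partitions with $o(t^2)$ edges between any two blocks. For fixed $a,b>0$ and large $t$, maximum degree at most $at$ and maximum block average degree at most $bt$ together force an independent transversal if and only if $a<1$ or $b\le\frac14$. The corresponding region for general graphs was determined in~\cite{HW24a}.

\subsection{Complete bipartite subgraphs}
Our argument needs a positive density of non-edges between large sets. We do not know whether a single non-edge between any two large sets is enough.

\begin{problem}
Does Theorem~\ref{t:main} remain true if $A$ and $B$ are required to be completely joined?
\end{problem}

\subsection{The size of the constants}
The values of $\beta$ and $\gamma$ given by our proofs are extremely small. In the other direction, whenever $m$ divides $d$, Haxell and Wdowinski~\cite{HW24b} constructed graphs with maximum degree $d$, local degree $m$, blocks of size at least $d+2m-\lceil(2m^2+m)/(d+m)\rceil$, and no independent transversal. Taking $m/d$ close to $\eps$ shows that $\beta$ and $\gamma$ must be $O(\eps)$.

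\begin{problem}
Is there an absolute constant $c>0$ such that Theorem~\ref{t:ls} holds with $\gamma=c\eps$ for all sufficiently large $t$?
\end{problem}

\subsection{Hypergraphs}
Let $c_r=(r-1)^{r-1}/r^r$, with $c_1=1$. In an $r$-uniform hypergraph with a $t$-thick partition, maximum degree at most $c_rt^{r-1}$ guarantees an independent transversal~\cite{WW22}. For $r\ge3$, Song and Wang~\cite{SW26} constructed examples without one that have maximum degree $(c_{r-1}+o(1))t^{r-1}$. In their examples, only $O(t^{r-1})$ edges meet both of two given blocks. Theorem~\ref{t:ls} is the case $r=2$ of the following.

\begin{problem}
Let $r\ge2$ and $\eps>0$. Is there $\gamma>0$ such that an $r$-uniform hypergraph with a $t$-thick partition has an independent transversal whenever its maximum degree is at most $(c_{r-1}-\eps)t^{r-1}$ and at most $\gamma t^r$ edges meet both of any two blocks? For $r\ge3$, can the second assumption be dropped?
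\end{problem}

\end{document}
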